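\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{\textbf{Optimal moments and rates for the Fourier decay of stationary measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Zariski dense probability measure $\mu$ on $\mathrm{SL}_2(\R)$, we bound the oscillatory integrals of the stationary measure $\nu$ by a negative power of the frequency plus one large deviation probability for the norm. It follows that $\nu$ is a Rajchman measure as soon as $\mu$ has a finite first moment, and that a moment of order $p$ gives the rate $o((\log|k|)^{1-p})$. The same holds for the smooth images of $\nu$, and for these neither the moment condition nor the rate can be improved. When $\mu$ has finite entropy, its first moment is finite if and only if all $C^1$ images of $\nu$ are Rajchman. With no moment condition, $\nu$ itself may fail to be Rajchman.
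\end{abstract}

\section{Introduction}

A Borel probability measure $\mu$ on $G=\mathrm{SL}_2(\R)$ defines a random walk on the projective line $X=\PP^1$. We call $\mu$ \emph{Zariski dense} if the group $\Gamma_\mu$ generated by its support is Zariski dense in $G$. In this case exactly one probability measure $\nu$ on $X$ satisfies $\mu*\nu=\nu$. It is the \emph{stationary measure}, or Furstenberg measure, of $\mu$.

We identify $X$ with $\T=\R/\pi\Z$ through $\theta\mapsto[\cos\theta:\sin\theta]$ and put
\[\widehat\nu(k)=\int_\T e^{2ikx}\dd\nu(x),\qquad k\in\Z.\]
A measure is \emph{Rajchman} if its Fourier coefficients vanish at infinity. Write $\kappa(g)=\log\|g\|$. We say that $\mu$ has a finite moment of order $p$ if $\int\kappa^p\dd\mu<\infty$, and a finite exponential moment if $\int e^{c\kappa}\dd\mu<\infty$ for some $c>0$.

\begin{thm}\label{thm:fourier}
The stationary measure of a Zariski dense measure with a finite first moment is a Rajchman measure.
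\end{thm}

\begin{rem}
Li \cite{Li18} proved the Rajchman property under an exponential moment, and later obtained polynomial decay under the same hypothesis \cite{Li22}. The weakest hypothesis that we know in the literature is the second moment of Dinh, Kaufmann and Wu \cite{DKW}. They also announce, without proof, the rate $1/\log\log|k|$ under a moment of order $p>2$.
\end{rem}

As in \cite{Li18}, the main statement concerns the oscillatory integrals
\[I_\xi(\phi,r)=\int_X e^{i\xi\phi(x)}r(x)\dd\nu(x),\]
with $\phi$ real valued. Fix $\gamma\in(0,1]$, and let $\|\cdot\|_{C^\gamma}$ be the sum of the supremum norm and the $\gamma$-H\"older seminorm. We call the pair $(\phi,r)$ \emph{$A$-admissible} if
\[|r|\le1,\qquad \|r\|_{C^\gamma}\le A,\qquad\|\phi'\|_{C^\gamma}\le A,\qquad |\phi'|\ge 1/A\ \text{ on }\supp r.\]

\begin{thm}\label{thm:main}
Let $\mu$ be Zariski dense, and let $L>0$ and $\gamma\in(0,1]$. There are $\eps_0,\eps_1,C>0$ such that, for $|\xi|\ge1$ and every $|\xi|^{\eps_1}$-admissible pair $(\phi,r)$,
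\begin{equation}\label{eq:main}
|I_\xi(\phi,r)|\le C|\xi|^{-\eps_1}+C\mu^{*n}\{g\mid \kappa(g)>Ln\},\qquad n=\lfloor\eps_0\log|\xi|\rfloor .
\end{equation}
\end{thm}

No moment is assumed in this theorem. Moments serve only to estimate the last term.

\begin{cor}\label{cor:rates}
Let $\mu$ be Zariski dense and fix $A\ge1$. The following hold as $|\xi|\to\infty$, uniformly over $A$-admissible pairs.
\begin{enumerate}
\item If $\mu$ has a finite moment of order $p\ge1$, then $I_\xi(\phi,r)=o((\log|\xi|)^{1-p})$.
\item If $\int\exp(c\kappa^\vartheta)\dd\mu<\infty$ with $c>0$ and $0<\vartheta\le1$, then $I_\xi(\phi,r)=O(\exp(-c'(\log|\xi|)^\vartheta))$ for some $c'>0$.
\end{enumerate}
The same bounds hold for $\widehat{\phi_*\nu}(k)$, with $k$ in place of $\xi$, for every $C^{1+\gamma}$ diffeomorphism $\phi$ of $X$.
\end{cor}

The case $p=1$ contains Theorem \ref{thm:fourier}, and it extends the main theorem of \cite{Li18} from an exponential moment to a first moment. The case $\vartheta=1$ is the polynomial decay of \cite{Li22} for $\mathrm{SL}_2(\R)$.

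For diffeomorphisms of class $C^1$, there is an exact criterion.

\begin{thm}\label{thm:C1}
Let $\mu$ be Zariski dense.
\begin{enumerate}
\item If $\mu$ has a finite first moment, then $\phi_*\nu$ is Rajchman for every $C^1$ diffeomorphism $\phi$ of $X$.
\item The converse holds if $\mu$ is purely atomic and $H(\mu)=-\sum_g\mu(\{g\})\log\mu(\{g\})$ is finite.
\end{enumerate}
\end{thm}

Corollary \ref{cor:rates} is optimal, even for $C^\infty$ diffeomorphisms.

\begin{thm}\label{thm:examples}
In each statement below, $\mu$ is a Zariski dense measure on $\mathrm{SL}_2(\Z)$, $\phi$ is a $C^\infty$ diffeomorphism of $X$, and $\psi$ is a nonnegative function on $[0,\infty)$.
\begin{enumerate}
\item If $\psi(t)=o(t)$, there are $\mu$ and $\phi$ such that $\int\psi(\kappa)\dd\mu<\infty$ and $\phi_*\nu$ is not Rajchman.
\item If $p\ge1$ and $\omega$ is a positive function decreasing to $0$, there are $\mu$ with a finite moment of order $p$ and $\phi$ such that
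\[|\widehat{\phi_*\nu}(k)|\ge\omega(k)(\log k)^{1-p}\quad\text{for infinitely many }k>0.\]
If $0<\vartheta<1$, there are $\mu$ with $\int\exp(\kappa^\vartheta)\dd\mu<\infty$ and $\phi$ such that $|\widehat{\phi_*\nu}(k)|\ge\exp(-2(\log k)^\vartheta)$ for infinitely many $k>0$.
\item If $\psi(t)=o(\log t)$, there is $\mu$ such that $\int\psi(\kappa)\dd\mu<\infty$ and $\nu$ itself is not Rajchman.
\end{enumerate}
\end{thm}

\begin{rem}
The first two statements use the freedom to choose $\phi$. For the single map $\phi=\mathrm{id}$ we do not determine the optimal moment or the optimal rate. Integrability of $\kappa$ is sufficient for the Rajchman property, and that of $\psi(\kappa)$ with $\psi=o(\log)$ is not. We do not know whether a moment of some order $p<1$ suffices.
\end{rem}

\textbf{The strategy of proof.}
We cut the walk into blocks of $n\asymp\log|\xi|$ steps. Only a bounded number of blocks is relevant at frequency $\xi$, so discarding those of norm larger than $e^{Ln}$ costs the last term of \eqref{eq:main}. This is done before any use of the Cauchy--Schwarz inequality, which would take a square root of that term.

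The remaining blocks are not concentrated, with polynomial bounds, however heavy the tail of $\mu$ is. We deduce this from Furstenberg's spectral gap on $L^2(X)$, which needs no moment. A stopping time then groups the blocks into matrices of almost equal norm. After replacing these by matrices of rank one, the phase becomes a product of independent real variables, and a sum-product estimate applies.

The use of a stopping time followed by the Cauchy--Schwarz inequality comes from \cite{Li18}. The reduction to a sum-product estimate by freezing every second factor is due to Bourgain and Dyatlov \cite{BD}, and was adapted to stationary measures in \cite{Li22}. Other approaches to regularity under weak moment conditions can be found in \cite{Gou,Mon,Pen}. The lower bounds rely on a Baire category argument in the manner of Kaufman \cite{Kau}.

\textbf{Notation.}
The variables $g_1,g_2,\dots$ are independent with law $\mu$, and $P_n=g_1\cdots g_n$. The norm of a signed measure is its total variation. We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$ for a constant $C$.

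\section{Preliminaries on random walks on $\PP^1$}

Let $d$ be the distance of $\T$, and let $x^\perp$ be the image of $x$ under the rotation of angle $\pi/2$. A point of $X$ is represented by a unit vector with the same name. In norms, scalar products and determinants, $gx$ stands for the image of this vector. We have
\[\tfrac2\pi d(x,y)\le|\det(x,y)|=|\ip{x}{y^\perp}|\le d(x,y).\]
The Cartan decomposition provides unit vectors $u_g,v_g$, which we choose measurably, such that
\begin{equation}\label{eq:cartan}
g=\|g\|\,u_gv_g^T+\|g\|^{-1}u_g^\perp(v_g^\perp)^T.
\end{equation}
In particular $\|gx\|\ge\|g\|\,|\ip{v_g}{x}|$, and for $x\ne v_g^\perp$ we have in $\T$
\begin{equation}\label{eq:action}
gx=u_g+\arctan\big(\|g\|^{-2}\tan(x-v_g)\big).
\end{equation}
Since $\det g=1$, we also have
\begin{equation}\label{eq:angle}
\tan(gy-gx)=\frac{\det(x,y)}{\ip{gx}{gy}},\qquad g'(x)=\|gx\|^{-2}.
\end{equation}

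From now on $\mu$ is Zariski dense. The following classical facts need no moment.

\begin{thm}[{Furstenberg \cite{Fur}, see \cite[Chapters II and III]{BL}}]\label{thm:furst}
No probability measure on $X$ is $\Gamma_\mu$-invariant. The stationary measure $\nu$ is unique and has no atom. Almost surely $(P_n)_*\nu$ converges to a Dirac mass $\delta_Z$, and $Z$ has law $\nu$.
\end{thm}

As $\nu$ has no atom and $X$ is compact,
\begin{equation}\label{eq:noatom}
\sup_{v\in X}\nu\{x\mid|\ip vx|\le\delta\}\to0\quad\text{as }\delta\to0.
\end{equation}
The absence of atoms also forces $\|P_n\|\to\infty$ almost surely. Then \eqref{eq:action} and \eqref{eq:noatom} give $u_{P_n}\to Z$ almost surely.

For continuous $f$, the sequence $\int f(P_nx)\dd\nu(x)$ is a bounded martingale. Optional stopping gives the next lemma.

\begin{lem}\label{lem:stop}
If $S$ is an almost surely finite stopping time and $\lambda_0$ is the law of $P_S$, then $\lambda_0*\nu=\nu$.
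\end{lem}

Consider the unitary representation $U(g)f=\sqrt{(g^{-1})'}\,f\circ g^{-1}$ of $G$ on $L^2(\T,\mathrm dx)$, and put $U(m)=\int U(g)\dd m(g)$ for a finite positive measure $m$. For $f_1,f_2\ge0$,
\begin{equation}\label{eq:coef}
\ip{U(g)f_1}{f_2}=\int_\T f_1(z)f_2(gz)\|gz\|^{-1}\dd z .
\end{equation}
The operators $U(g)$ preserve positivity, so $m\le m'$ implies $\|U(m)\|\le\|U(m')\|$. The transpose $g^T$ is conjugate to $g^{-1}$ by the rotation of angle $\pi/2$. Hence the image $m^T$ of $m$ under transposition satisfies $\|U(m^T)\|=\|U(m)\|$.

The next lemma also goes back to \cite{Fur}. We recall the proof.

\begin{lem}\label{lem:gap}
There are $c_0,C_0>0$ such that $\|U(\mu^{*n})\|\le C_0e^{-c_0n}$ for all $n$.
\end{lem}

\begin{proof}
Otherwise the spectrum of the contraction $U(\mu)$ contains some $z$ with $|z|=1$. This is a boundary point of the spectrum, so there are unit vectors $f_j$ with $\|U(\mu)f_j-zf_j\|\to0$. Then
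\[\int\|U(g)f_j-zf_j\|^2\dd\mu(g)=2-2\operatorname{Re}\big(\bar z\ip{U(\mu)f_j}{f_j}\big)\to0.\]
The probability measures $\nu_j=|f_j|^2\mathrm dx$ satisfy $\|g_*\nu_j-\nu_j\|\le2\|U(g)f_j-zf_j\|$. Along a subsequence, this tends to $0$ for $\mu$-almost every $g$ and $\nu_j$ converges weakly. The limit is $\Gamma_\mu$-invariant, which contradicts Theorem \ref{thm:furst}.
\end{proof}

Our other external tool is Bourgain's theorem on multiplicative convolutions \cite{Bou}, in the version of Orponen, de Saxc\'e and Shmerkin. For a measure $\lambda$ on $\R$, set
\[\mathcal I_s^\delta(\lambda)=\iint\max(|z-z'|,\delta)^{-s}\dd\lambda(z)\dd\lambda(z').\]

\begin{thm}[{\cite[Theorem 1.5]{OSS}}]\label{thm:sp}
Let $0<s<1$ and let $K>1/s$ be an integer. There is $\eps_*>0$ such that the following holds for $|\eta|$ large enough. If $\lambda_1,\dots,\lambda_K$ are probability measures on $[-1,1]$ with $\mathcal I_s^{1/|\eta|}(\lambda_j)\le|\eta|^{\eps_*}$ for all $j$, then
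\[\Big|\int e^{i\eta z_1\cdots z_K}\dd\lambda_1(z_1)\cdots\dd\lambda_K(z_K)\Big|\le|\eta|^{-\eps_*}.\]
\end{thm}

The hypothesis in \cite{OSS} concerns the $s$-energy of $\lambda_j$ mollified at scale $2\pi/|\eta|$. That energy is at most a constant times $\mathcal I_s^{1/|\eta|}(\lambda_j)$, and the constants are absorbed by decreasing $\eps_*$.

\section{Decay of the oscillatory integrals}\label{sec:decay}

In this section we prove the upper bounds. Propositions \ref{prop:stopped}, \ref{prop:approx} and \ref{prop:energy} and Lemma \ref{lem:residue} are taken for granted here and established in Sections \ref{sec:stopped} and \ref{sec:approx}.

\begin{defi}
A probability measure $\lambda$ on $G$ is \emph{$(Q,\alpha,\eps)$-regular} if $Q\le\|g\|\le Q^{1+\eps}$ for $\lambda$-almost every $g$, and if for all $x,y\in X$ and $\rho\in[Q^{-1},Q^{-\eps}]$ each of the sets
\[\{g\mid|\ip{u_g}y|\le\rho\},\qquad\{g\mid|\ip{v_g}y|\le\rho\},\qquad\{g\mid d(gx,y)\le2\rho\}\]
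has $\lambda$-measure at most $\rho^\alpha$.
\end{defi}

\begin{prop}\label{prop:stopped}
For every $L>0$ there is $\alpha\in(0,1)$ with the following property. For each integer $N\ge5$ there are $J,Q_0$ such that, if $Q\ge Q_0$ and
\[n=\Big\lfloor\frac{\log Q}{NL}\Big\rfloor,\qquad D:=\mu^{*n}\{\kappa>Ln\}\le\frac1{4J},\]
then there are probability measures $\lambda_0,\lambda$ on $G$ such that $\lambda_0*\nu=\nu$, the measure $\lambda$ is $(Q,\alpha,5/N)$-regular, and $\|\lambda-\lambda_0\|\le2(JD+Q^{-1})$.
\end{prop}

It is essential that $\alpha$ does not depend on $N$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\alpha$ from Proposition \ref{prop:stopped}, put $s=\alpha/5$, fix an integer $K>1/s$, and take $\eps_*$ from Theorem \ref{thm:sp}. Let $\eps=5/N$, where $N$ is large in terms of $K,\gamma,\eps_*$. We write $Q^{O(\eps)}$ for a number between $Q^{-C\eps}$ and $Q^{C\eps}$, where $C$ depends only on $K$. With $M=4K+2+\gamma/2$, define
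\[Q=|\xi|^{1/M},\qquad\eps_0=\frac1{NLM},\qquad\eps_1=\frac{\alpha\eps}{2M}.\]
The integer $n$ of Proposition \ref{prop:stopped} is then the one in \eqref{eq:main}, and $(\phi,r)$ is $Q^\eps$-admissible. Since $|I_\xi|\le1$, we may assume that $Q$ is large and $D\le1/(4J)$. Put $F=e^{i\xi\phi}r$.

\textbf{Step 1}: We remove the large blocks. Let $\nu'=\lambda*\nu$ and $I'=\int F\dd(\lambda^{*(2K+1)}*\nu')$. As $\nu=\lambda_0^{*(2K+2)}*\nu$,
\begin{equation}\label{eq:step1}
|I_\xi(\phi,r)-I'|\le(2K+2)\|\lambda-\lambda_0\|\lesssim D+Q^{-1}.
\end{equation}
It suffices to prove that $|I'|^2\lesssim Q^{-\alpha\eps}=|\xi|^{-2\eps_1}$.

\textbf{Step 2}: We linearize the phase. Take independent variables $b_0,\dots,b_{2K}$ of law $\lambda$ and $x,y$ of law $\nu'$. Write $b=b_0\cdots b_{2K}$, $u_i=u_{b_i}$ and $v_i=v_{b_i}$. The Cauchy--Schwarz inequality gives
\[|I'|^2\le\E\big[F(by)\overline{F(bx)}\big].\]
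Let $\mathcal E$ be the intersection of the events
\begin{align*}
\mathcal E_0&=\{|\det(x,y)|,\ |\ip{v_{2K}}x|,\ |\ip{v_{2K}}y|>Q^{-\eps}\},\\
\mathcal E_j&=\{|\ip{v_{2j-2}}{u_{2j-1}}|,\ |\ip{v_{2j-1}}{u_{2j}}|>Q^{-\eps}\},\qquad1\le j\le K.
\end{align*}
By regularity of $\lambda$, a ball of radius $2Q^{-\eps}$ has $\nu'$-measure at most $Q^{-\alpha\eps}$, and so $\PP(\mathcal E^c)\le(2K+3)Q^{-\alpha\eps}$. On $\mathcal E$, set
\[W=\prod_{i=0}^{2K}\|b_i\|\prod_{i=1}^{2K}\ip{v_{i-1}}{u_i},\qquad
\Theta=\frac{\det(x,y)}{W^2\ip{v_{2K}}x\ip{v_{2K}}y}.\]

\begin{prop}\label{prop:approx}
On $\mathcal E$ we have $F(by)\overline{F(bx)}=|r(u_0)|^2e^{i\xi\phi'(u_0)\Theta}+O(Q^{-\gamma/4})$.
\end{prop}

Since $\eps\le\gamma/4$, we obtain
\begin{equation}\label{eq:step2}
|I'|^2\le\Big|\E\big[\one_{\mathcal E}\,|r(u_0)|^2e^{i\xi\phi'(u_0)\Theta}\big]\Big|+O(Q^{-\alpha\eps}).
\end{equation}

\textbf{Step 3}: We write the phase as a product. Let $\mathcal F$ be the $\sigma$-algebra generated by $x,y$ and $b_0,b_2,\dots,b_{2K}$. For $1\le j\le K$, put
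\[\zeta_j=Q^{-1}\|b_{2j-1}\|\ip{v_{2j-2}}{u_{2j-1}}\ip{v_{2j-1}}{u_{2j}},\qquad z_j=Q^{-4\eps}\zeta_j^{-2}.\]
On $\mathcal E_j$ we have $Q^{-2\eps}\le|\zeta_j|\le Q^\eps$, hence $z_j\in(0,1]$. On $\mathcal E$,
\[\xi\phi'(u_0)\Theta=\eta z_1\cdots z_K,\qquad\text{where }\
\eta=\frac{\xi\,\phi'(u_0)\,Q^{-2K+4K\eps}\det(x,y)}{\ip{v_{2K}}x\ip{v_{2K}}y\prod_{j=0}^K\|b_{2j}\|^2}.\]
The variable $\eta$ is $\mathcal F$-measurable. On $\mathcal E_0\cap\{r(u_0)\ne0\}$ we have $|\eta|=Q^{\gamma/2+O(\eps)}$, and therefore
\begin{equation}\label{eq:eta}
Q^{\gamma/4}\le|\eta|\le Q.
\end{equation}
Given $\mathcal F$, the pair $(z_j,\one_{\mathcal E_j})$ depends only on $b_{2j-1}$, so these $K$ pairs are conditionally independent. Regularity gives $\PP(\mathcal E_j\mid\mathcal F)\ge1-2Q^{-\alpha\eps}\ge1/2$. Let $\lambda_j$ be the conditional law of $z_j$ given $\mathcal F$ and $\mathcal E_j$. It is an $\mathcal F$-measurable probability measure on $[0,1]$. The first term on the right of \eqref{eq:step2} is at most
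\begin{equation}\label{eq:step3}
\E\Big[\one_{\mathcal E_0\cap\{r(u_0)\ne0\}}\Big|\int e^{i\eta z_1\cdots z_K}\dd\lambda_1(z_1)\cdots\dd\lambda_K(z_K)\Big|\Big].
\end{equation}

\begin{prop}\label{prop:energy}
For $1\le j\le K$ we have $\E\,\mathcal I_s^{1/Q}(\lambda_j)\lesssim Q^{4\eps}$.
\end{prop}

\textbf{Step 4}: We apply the sum-product estimate. By Markov's inequality, outside an event of probability $O(Q^{-\eps})$ we have $\mathcal I_s^{1/Q}(\lambda_j)\le Q^{5\eps}$ for all $j$. We may assume that $20\eps\le\gamma\eps_*$. Then \eqref{eq:eta} gives
\[\mathcal I_s^{1/|\eta|}(\lambda_j)\le Q^{5\eps}\le|\eta|^{\eps_*},\]
and Theorem \ref{thm:sp} bounds the inner integral of \eqref{eq:step3} by $|\eta|^{-\eps_*}\le Q^{-5\eps}$. Thus \eqref{eq:step3} is $O(Q^{-\eps})$. Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
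Let $Y_i=\kappa(g_i)$. By subadditivity,
\[\mu^{*n}\{\kappa>Ln\}\le\PP(Y_1+\dots+Y_n>Ln).\]
If $p=1$, take $L>\E Y_1$ and use the law of large numbers.

In the other cases we use a standard truncation. Let $\psi(t)=(p-1)\log(1+t)$ or $\psi(t)=ct^\vartheta/2$. This function is concave, increasing and unbounded, with $\psi(0)=0$, and $B=\E[Y_1e^{\psi(Y_1)}]$ is finite. Put $L=B+2$ and $\theta=\psi(n)/n$. Concavity gives $\theta t\le\psi(t)$ on $[0,n]$. Since $e^t\le1+te^t$, we get $\E[e^{\theta Y_1}\one_{Y_1\le n}]\le1+\theta B$. Therefore
\begin{align*}
\PP(Y_1+\dots+Y_n>Ln)&\le n\PP(Y_1>n)+e^{-\theta Ln}(1+\theta B)^n\\
&\le e^{-\psi(n)}\E\big[Y_1e^{\psi(Y_1)}\one_{Y_1>n}\big]+e^{-2\psi(n)}=o(e^{-\psi(n)}).
\end{align*}
Both estimates now follow from Theorem \ref{thm:main}.

For a diffeomorphism $\phi$, take a smooth partition of unity $r_1+r_2=1$ supported on two proper arcs. Lift $\phi$ near $\supp r_j$ and extend the lift to a real function $\phi_j$ on $X$ of the same regularity. Then
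\begin{equation}\label{eq:partition}
\widehat{\phi_*\nu}(k)=I_{2k}(\phi_1,r_1)+I_{2k}(\phi_2,r_2),
\end{equation}
and both pairs are $A$-admissible for some $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C1}(1)]
By \eqref{eq:partition}, it is enough to show that $I_\xi(\phi,r)\to0$ when $\phi$ is a real $C^1$ function, $r$ is continuous, $|r|\le1$, and $|\phi'|\ge1/A$ on $\supp r$. Fix $\delta>0$.

By \eqref{eq:noatom}, there is a smooth $\chi:\T\to[0,1]$ which vanishes near $\pi/2$ and satisfies $\int(1-\chi(x-v))\dd\nu(x)\le\delta$ for all $v$. Apply Corollary \ref{cor:rates} to the translates of a smooth function equal to $\tan$ near $\supp\chi$. This gives $\eta_0>0$ such that
\begin{equation}\label{eq:tan}
\Big|\int e^{i\eta\tan(x-v)}\chi(x-v)\dd\nu(x)\Big|\le\delta\qquad\text{for all }v\in X,\ |\eta|\ge\eta_0.
\end{equation}
Let $S_t$ be the first $n$ with $\kappa(P_n)\ge t$. Lemma \ref{lem:residue} provides $B$ such that $\PP(\kappa(P_{S_t})>t+B)\le\delta$ for all $t>0$. For large $|\xi|$, define $t$ by $|\xi|e^{-2t-2B}=A\eta_0$.

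Suppose that $t\le\kappa(g)\le t+B$, and put $\eta_g=\xi\phi'(u_g)\|g\|^{-2}$. Then $|\xi|\,\|g\|^{-2}$ lies in $[A\eta_0,A\eta_0e^{2B}]$, so $|\eta_g|\ge\eta_0$ whenever $r(u_g)\ne0$. By \eqref{eq:action} and the uniform continuity of $\phi'$ and $r$,
\[\xi\phi(gx)=\xi\phi(u_g)+\eta_g\tan(x-v_g)+o(1),\qquad r(gx)=r(u_g)+o(1)\]
as $|\xi|\to\infty$, uniformly in such $g$ and in $x\in v_g+\supp\chi$. With \eqref{eq:tan}, this yields
\[\Big|\int e^{i\xi\phi(gx)}r(gx)\dd\nu(x)\Big|\le2\delta+o(1).\]
We average over $g=P_{S_t}$ and use Lemma \ref{lem:stop} to get $\limsup|I_\xi(\phi,r)|\le3\delta$.
\end{proof}

\section{Stopped random walks}\label{sec:stopped}

\subsection{Regularity without moments}

The following lemma turns the spectral gap into a non-concentration estimate for matrices of controlled norm.

\begin{lem}\label{lem:noncon}
Let $T\ge2$ and let $m$ be a finite positive measure carried by $\{\|g\|\le T\}$. For all $x,y\in X$,
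\[m\{g\mid d(gx,y)\le T^{-4}\}\le8(1+2\log_2T)\|U(m)\|.\]
\end{lem}

\begin{proof}
Let $\rho=T^{-2}/2$ and $V=B(x,\rho)$. For $w\in[T^{-1},T]$, let $E_w$ be the set of $g$ such that
\[\|g\|\le T,\qquad d(gx,y)\le T^{-4},\qquad w\le\|gx\|\le2w.\]
For $g\in E_w$ and $z\in V$, we have $\big|\|gz\|-\|gx\|\big|\le T\rho\le\|gx\|/2$, so $w/2\le\|gz\|\le3w$. By \eqref{eq:angle} and the inequality $T^{-4}\le2\rho/w^2$, the arc $gV$ lies in $V_w=B(y,6\rho/w^2)$. Hence \eqref{eq:coef} gives $\ip{U(g)\one_V}{\one_{V_w}}\ge2\rho/(3w)$. This coefficient is nonnegative for every $g\in G$, so
\[m(E_w)\frac{2\rho}{3w}\le\ip{U(m)\one_V}{\one_{V_w}}\le\|U(m)\|\frac{\sqrt{24}\,\rho}{w}.\]
Thus $m(E_w)\le8\|U(m)\|$. We conclude by summing over $w=2^l/T$ with $0\le l\le2\log_2T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stopped}]
Put
\[\beta=\min\Big(1,\frac{c_0}{2L}\Big),\qquad\alpha=\frac\beta{20},\qquad J=\Big\lceil\frac{2N}\beta\Big\rceil,\qquad R=Q^{1/N}.\]
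We have $e^{Ln}\le R<e^{L(n+1)}$. Lemma \ref{lem:gap} gives $\|U(\mu^{*n})\|\le R^{-\beta}$ for large $Q$. Let $m$ be the restriction of $\mu^{*n}$ to $\{\|g\|\le R\}$. Its mass is at least $1-D$, and $\|U(m)\|\le R^{-\beta}$.

\textbf{Step 1}: We claim that, for $j\ge N$, $x,y\in X$ and $\rho\in[Q^{-4},R^{-4}]$,
\begin{equation}\label{eq:frost}
m^{*j}\{g\mid d(gx,y)\le\rho\}\le\rho^{\beta/16}.
\end{equation}
Choose an integer $i\in[1,N]$ with $R^{-4(i+1)}<\rho\le R^{-4i}$. Apply Lemma \ref{lem:noncon} to $m^{*i}$ with $T=R^i$. For large $R$,
\[m^{*i}\{g\mid d(gx,y)\le\rho\}\le8(1+2i\log_2R)R^{-\beta i}\le R^{-\beta i/2}\le\rho^{\beta/16}.\]
This is uniform in $x$, and $m^{*j}=m^{*i}*m^{*(j-i)}$, where the last factor has mass at most $1$. The claim follows. The same proof applies to $m^T$.

\textbf{Step 2}: We define the two measures. Let $h_j=g_{(j-1)n+1}\cdots g_{jn}$. Let $S$ be the first $j\le J$ with $\|h_1\cdots h_j\|\ge Q$, and put $S=J$ if there is none. The law $\lambda_0$ of $P_{nS}$ satisfies $\lambda_0*\nu=\nu$ by Lemma \ref{lem:stop}. Consider the event
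\[E=\{\|h_j\|\le R\text{ for all }j\le J\}\cap\{\|P_{nJ}\|\ge Q\}.\]
Formula \eqref{eq:coef} with $f_1=f_2=1$ shows that $\E\|P_{nJ}\|^{-1}\le\|U(\mu^{*n})\|^J\le Q^{-2}$. By Markov's inequality,
\[\PP(E^c)\le JD+Q^{-1}\le1/2.\]
Let $\lambda$ be the law of $P_{nS}$ given $E$. Then $\|\lambda-\lambda_0\|\le2\PP(E^c)$, as required.

\textbf{Step 3}: We check regularity. On $E$ we have $Q\le\|P_{nS}\|\le QR$ and $S\ge N$. In particular
\[\lambda\le2\sum_{j=N}^Jm^{*j}.\]
Let $\rho\in[Q^{-1},R^{-5}]$. By \eqref{eq:frost}, for large $R$,
\begin{equation}\label{eq:frost2}
\lambda\{g\mid d(gx,y)\le2\rho\}\le2J(2\rho)^{\beta/16}\le\rho^\alpha/2,
\end{equation}
and the same holds for $\lambda^T$. If $\|g\|\ge Q$, then by \eqref{eq:action} one of the two standard basis vectors $e$ satisfies $d(ge,u_g)\le Q^{-2}$. So $|\ip{u_g}y|\le\rho$ implies $d(ge,y^\perp)\le\pi\rho/2+Q^{-2}\le2\rho$ for one of them. By \eqref{eq:frost2}, this has $\lambda$-probability at most $\rho^\alpha$. Finally $v_g=\pm u_{g^T}$, so the bound for $v_g$ follows by using $\lambda^T$.
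\end{proof}

\subsection{The residue at the stopping time}

Recall that $S_t$ is the first $n$ with $\kappa(P_n)\ge t$. It is almost surely finite because $\|P_n\|\to\infty$.

\begin{lem}\label{lem:residue}
If $\mu$ has a finite first moment, then $\sup_{t>0}\PP(\kappa(P_{S_t})>t+B)\to0$ as $B\to\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:noatom}, choose $\delta>0$ with $\PP(|\ip vZ|\le2\delta)\le1/4$ for all $v$. Choose $n_0$ such that, with probability at least $3/4$, we have $d(u_{P_n},Z)\le\delta$ and $\|P_n\|>e/\delta$ for all $n\ge n_0$. For $g\in G$,
\[\|gP_n\|\ge\|g\|\,\|P_n\|\,|\ip{v_g}{u_{P_n}}|.\]
So for every $g$, with probability at least $1/2$, we have $\kappa(gP_n)>\kappa(g)+1$ for all $n\ge n_0$.

Let $V$ be the number of visits of $\kappa(P_n)$ to a given interval of length one. The strong Markov property at the visit of rank $(j-1)n_0+1$ gives $\PP(V>jn_0)\le\frac12\PP(V>(j-1)n_0)$. Hence $\E V\le2n_0$.

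If $S_t=n+1$, $\kappa(P_n)\in[t-l-1,t-l]$ and $\kappa(P_{n+1})>t+B$, then $\kappa(g_{n+1})>B+l$. Summing over $n,l\ge0$, we find
\[\PP(\kappa(P_{S_t})>t+B)\le2n_0\sum_{l\ge0}\mu\{\kappa>B+l\},\]
which tends to $0$ because $\kappa$ is integrable.
\end{proof}

\section{Approximation and non-concentration of the phase}\label{sec:approx}

We return to the notation of the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:approx}]
By \eqref{eq:cartan}, the matrices $b_i/\|b_i\|$ and $u_iv_i^T$ have norm one and differ by at most $Q^{-2}$. Replacing the factors one at a time, we get
\[\frac{b}{\prod_i\|b_i\|}=\Big(\prod_{i=1}^{2K}\ip{v_{i-1}}{u_i}\Big)u_0v_{2K}^T+O(Q^{-2}).\]
We may assume that $(2K+1)\eps\le1$. On $\mathcal E$ we then have the equality of vectors
\[bx=W\ip{v_{2K}}x\big(u_0+O(Q^{-1})\big),\]
and likewise for $y$. So the points $bx$ and $by$ are within $O(Q^{-1})$ of $u_0$, and
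\[\ip{bx}{by}=W^2\ip{v_{2K}}x\ip{v_{2K}}y\big(1+O(Q^{-1})\big).\]
By \eqref{eq:angle}, the short arc from $bx$ to $by$ has signed length $\Theta(1+O(Q^{-1}))$. On this arc $\phi'=\phi'(u_0)+O(Q^{\eps-\gamma})$, and $|\phi'(u_0)|\le Q^\eps$. It follows that
\[\xi\big(\phi(by)-\phi(bx)\big)=\xi\phi'(u_0)\Theta+O(|\xi\Theta|\,Q^{\eps-\gamma}).\]
On $\mathcal E$ we have $|W|=Q^{2K+1+O(\eps)}$, hence $|\xi\Theta|=Q^{\gamma/2+O(\eps)}$. The error is therefore $O(Q^{-\gamma/4})$ for small $\eps$. It remains to note that $r(by)\overline{r(bx)}=|r(u_0)|^2+O(Q^{\eps-\gamma})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Put $h=b_{2j-1}$ and let $h'$ be a further independent variable of law $\lambda$. A prime will mean that $h$ is replaced by $h'$. As $\PP(\mathcal E_j\mid\mathcal F)\ge1/2$, for every $\sigma>0$ we have
\begin{equation}\label{eq:pair}
\E\,\lambda_j\otimes\lambda_j\{|z-z'|\le\sigma\}\le4\,\PP\big(\mathcal E_j\cap\mathcal E_j'\cap\{|z_j-z_j'|\le\sigma\}\big).
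\end{equation}
Write $\zeta_j=\ip w{u_{2j}}$, where
\[w=Q^{-1}\|h\|\ip{v_{2j-2}}{u_h}\,v_h.\]
The pair $(w,w')$ is independent of $u_{2j}$, and $\|w\|\ge Q^{-\eps}$ on $\mathcal E_j$.

Let $\rho\in[Q^{-1},Q^{-\eps}]$. We use regularity once for $v_h$ and twice for $u_{2j}$. Outside an event of probability $3\rho^\alpha$, for both signs,
\[|\det(v_h,v_{h'})|>\rho\qquad\text{and}\qquad|\ip{w\pm w'}{u_{2j}}|\ge\rho\|w\pm w'\|.\]
Since $w'$ is a multiple of $v_{h'}$, we have $\|w\pm w'\|\ge\|w\|\,|\det(v_h,v_{h'})|$. On $\mathcal E_j\cap\mathcal E_j'$ and outside the exceptional event, this gives $|\zeta_j\pm\zeta_j'|>Q^{-\eps}\rho^2$, and so
\[|z_j-z_j'|=Q^{-4\eps}\frac{|\zeta_j-\zeta_j'|\,|\zeta_j+\zeta_j'|}{(\zeta_j\zeta_j')^2}>Q^{-10\eps}\rho^4.\]

Given $\sigma\in[Q^{-1},1]$, take $\rho=(Q^{10\eps}\sigma)^{1/4}$, which is at least $Q^{-1}$. If $\rho\le Q^{-\eps}$, the left side of \eqref{eq:pair} is at most $12\rho^\alpha$. Otherwise it is at most $1\le(Q^\eps\rho)^\alpha$. In both cases it is at most $12Q^{4\eps}\sigma^{\alpha/4}$. As $s<\alpha/4$,
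\[\E\,\mathcal I_s^{1/Q}(\lambda_j)=1+s\int_{1/Q}^1\E\,\lambda_j\otimes\lambda_j\{|z-z'|\le\sigma\}\frac{\mathrm d\sigma}{\sigma^{1+s}}\lesssim Q^{4\eps}.\qedhere\]
\end{proof}

\section{Optimality}

\subsection{Clusters}

A large jump collapses part of $\nu$ onto a finite set. The next two lemmas turn such a collapse into a large Fourier coefficient.

\begin{lem}\label{lem:fejer}
Let $\nu'$ be a probability measure on $\T$, let $q\ge1$ be an integer and let $0<w\le1$. If $\nu'\{x\mid d(qx,0)\le w/10\}\ge w$, then $|\widehat{\nu'}(lq)|>w/2$ for some integer $l\in[1,5/w]$.
\end{lem}

\begin{proof}
Let $J=\lceil4/w\rceil\le5/w$ and $f(\theta)=|J^{-1}\sum_{l=0}^{J-1}e^{2il\theta}|^2$. For $|\theta|\le w/10$ we have $|J\theta|\le1/2$, so $f(\theta)\ge(\sin(J\theta)/(J\theta))^2>3/4$. Expanding the square, we obtain
\[\frac{3w}4<\int f(qx)\dd\nu'(x)\le\frac1J+\max_{1\le l<J}|\widehat{\nu'}(lq)|.\qedhere\]
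\end{proof}

\begin{defi}
Let $w,\rho>0$ and $0<\Delta\le1$. The measure $\nu$ has a \emph{$(w,\rho,\Delta)$-cluster} if there is a $\Delta$-separated set $F\subset\T$ with $\nu\{x\mid d(x,F)\le\rho\}\ge w$.
\end{defi}

\begin{lem}\label{lem:baire}
Let $s\in\{1,\infty\}$. Suppose that $\nu$ has $(w_j,\rho_j,\Delta_j)$-clusters such that $\rho_j/(w_j\Delta_j^l)\to0$ for every integer $1\le l\le s$. Then there is a $C^s$ diffeomorphism $\phi$ such that, for infinitely many $j$,
\begin{equation}\label{eq:large}
|\widehat{\phi_*\nu}(k)|>w_j/2\quad\text{for some integer }k\in\Big[\frac{w_j}{40\rho_j},\frac1{\rho_j}\Big].
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal V$ be the set of maps $\mathrm{id}+f$ with $f\in C^s(\T,\R)$ and $\|f'\|_\infty<1/2$, with the $C^s$ topology on $f$. This is a Baire space of $2$-Lipschitz diffeomorphisms. Condition \eqref{eq:large} defines an open subset $\mathcal V_j$. It suffices to show that every $\phi\in\mathcal V$ is a limit of maps $\phi_j\in\mathcal V_j$. Indeed, each $\bigcup_{j\ge j_0}\mathcal V_j$ is then open and dense, and these sets have a common point.

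Let $F_j$ be the set defining the $j$-th cluster and put $q_j=\lfloor w_j/(20\rho_j)\rfloor$, which tends to infinity. For $x\in F_j$, choose $c_x\in[0,\pi/q_j]$ with $q_j(\phi(x)+c_x)=0$ in $\T$. Fix a smooth $\chi$ supported in $(-1/2,1/2)$ with $\chi(0)=1$, and put
\[\phi_j(y)=\phi(y)+\sum_{x\in F_j}c_x\,\chi\Big(\frac{y-x}{\Delta_j}\Big).\]
The terms of the sum have disjoint supports, so $\|\phi_j-\phi\|_{C^l}=O_l(q_j^{-1}\Delta_j^{-l})\to0$. In particular $\phi_j\in\mathcal V$ for large $j$. If $d(y,F_j)\le\rho_j$, then $d(q_j\phi_j(y),0)\le2q_j\rho_j\le w_j/10$. Lemma \ref{lem:fejer}, applied to $(\phi_j)_*\nu$, shows that $\phi_j\in\mathcal V_j$ for large $j$.
\end{proof}

\subsection{Infinite first moment}

Results on the speed of escape without moments are proved in \cite{Gou,Pen} by pivoting. The statement that we need has a short direct proof.

\begin{lem}\label{lem:speed}
If $\int\kappa\dd\mu=\infty$, then $\kappa(P_n)/n\to\infty$ in probability.
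\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$. By \eqref{eq:noatom}, choose $c\in(0,1)$ with $\nu\{x\mid|\ip vx|\le c\}\le\delta^2$ for all $v$. Let $x_0$ have law $\nu$ and be independent of the $g_i$, and let $x_i\in X$ be the point $g_ix_{i-1}$. Put
\[Y_i=1+\kappa(g_i),\qquad B_i=\{|\ip{v_{g_i}}{x_{i-1}}|\le c\}.\]
The point $x_{i-1}$ has law $\nu$ and is independent of $g_i,g_{i+1},\dots$. Given these matrices, $B_i$ therefore has probability at most $\delta^2$. Moreover
\[\log\|g_ix_{i-1}\|\ge Y_i-1+\log c-2Y_i\one_{B_i}.\]
Let $n\ge1/\delta$ and $n'=n+\lceil\delta n\rceil$, and set
\[\Sigma=\sum_{i\le n'}Y_i,\qquad\Sigma'=2\sum_{i\le n}Y_i\one_{B_i}+\sum_{n<i\le n'}Y_i.\]
Summing the previous inequality gives $\kappa(g_n\cdots g_1)\ge\Sigma-\Sigma'-n(1-\log c)$. For $i\le n$, exchangeability of the $Y_l$ yields
\[\E\frac{Y_i\one_{B_i}}\Sigma\le\E\frac{Y_i\one_{B_i}}{Y_i+\dots+Y_{n'}}\le\frac{\delta^2}{n'-i+1}\le\frac\delta n.\]
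Hence $\E[\Sigma'/\Sigma]\le2\delta+(n'-n)/n'\le4\delta$. With probability at least $1-8\delta$, we thus have
\[\kappa(g_n\cdots g_1)\ge\Sigma/2-n(1-\log c).\]
Now $\Sigma/n\to\infty$ almost surely, and $g_n\cdots g_1$ has the same law as $P_n$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C1}(2)]
Assume that $H(\mu)<\infty$ and $\int\kappa\dd\mu=\infty$. Let $\mathcal D_j$ be the partition of $\T$ into $2^j$ equal arcs, and let $H_j$ be the entropy of $\nu$ with respect to it.

Fix an integer $M\ge1$, and let $x$ have law $\nu$ and be independent of $P_n$. Then $P_nx$ has law $\nu$. By Lemma \ref{lem:speed} and \eqref{eq:noatom}, with probability $1-o(1)$ we have $\kappa(P_n)\ge Mn$ and $|\ip{v_{P_n}}x|\ge e^{-n}$. In that case \eqref{eq:action} gives $d(P_nx,u_{P_n})\le2^{-Mn}$, so $P_nx$ lies in one of two arcs of $\mathcal D_{Mn}$ determined by $P_n$. Consequently
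\[H_{Mn}\le H(\mu^{*n})+2\log2+o(1)Mn\le nH(\mu)+o(n).\]
As $M$ is arbitrary, $\liminf H_j/j=0$.

For every integer $A\ge1$, there is therefore $j\ge2$ with $H_{j+A}-H_j\le\log(4/3)$. In each $V\in\mathcal D_j$, choose an arc $V^*\in\mathcal D_{j+A}$ of largest mass. Entropy is at least minus the logarithm of the largest weight, so Jensen's inequality gives
\[H_{j+A}-H_j\ge-\sum_{\nu(V)>0}\nu(V)\log\frac{\nu(V^*)}{\nu(V)}\ge-\log\sum_V\nu(V^*).\]
Thus $\sum_V\nu(V^*)\ge3/4$. Keeping either the arcs $V$ of even rank or those of odd rank, we find a $(3/8,\pi2^{-j-A},\pi2^{-j})$-cluster. Let $A\to\infty$ and apply Lemma \ref{lem:baire} with $s=1$.
\end{proof}

\subsection{Random continued fractions}

For an integer $a\ge3$, let
\[T_a=\begin{pmatrix}0&1\\-1&a\end{pmatrix},\qquad\text{so that }\ \log a\le\kappa(T_a)\le\log(a+1).\]
In the coordinate $z=x_1/x_2$, this matrix acts by $z\mapsto1/(a-z)$. It contracts $[0,1/2]$ and maps it into $[0,1/2]\cap[0,2/a]$. On $[0,1/2]$, the angle is a function of $z$ whose derivative has modulus between $4/5$ and $1$.

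Let $a_1,a_2,\dots$ be independent digits with a common law that gives positive mass to $3$ and $4$, and let $\mu$ be the law of $T_{a_1}$. The matrices $T_3$ and $T_4$ are hyperbolic with no common fixed point, so $\mu$ is Zariski dense. Its stationary measure is the law of $Z=\lim_nT_{a_1}\cdots T_{a_n}0$.

The point $Z_i=T_{a_1}\cdots T_{a_{i-1}}0$ is a rational number of $[0,1/2]$ with denominator at most $a_1\cdots a_{i-1}$, and
\begin{equation}\label{eq:cf}
d(Z,Z_i)\le2/a_i.
\end{equation}
Distinct rationals with denominators at most $B$ differ by at least $B^{-2}$. Hence
\begin{equation}\label{eq:cluster}
\PP(\exists i:\ a_1\cdots a_{i-1}\le B,\ a_i\ge A)\ge w\ \Longrightarrow\ \nu\text{ has a }\Big(w,\frac2A,\frac1{2B^2}\Big)\text{-cluster}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
In all cases the digits take values $A_0=3<A_1=4<A_2<\cdots$. For $j\ge2$, the value $A_j$ has probability $\delta_j\le2^{-j}$. The remaining mass is shared equally between $3$ and $4$.

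(1) Inductively for $j\ge2$, choose $A_j$ so large that $n_j=\lfloor\log A_j/(j\log A_{j-1})\rfloor$ satisfies
\begin{equation}\label{eq:choice}
n_j\ge2^j\qquad\text{and}\qquad\psi(\kappa(T_{A_j}))\le2^{-j}n_j.
\end{equation}
This is possible because $\psi(t)=o(t)$. Put $\delta_j=1/n_j$, so that $\int\psi(\kappa)\dd\mu<\infty$.

With probability at least $1-(1-1/n_j)^{n_j}\ge1/2$, one of the first $n_j$ digits is at least $A_j$. The digits before the first such one have product at most $A_{j-1}^{n_j}\le A_j^{1/j}$. By \eqref{eq:cluster}, the measure $\nu$ has a $(1/2,2/A_j,A_j^{-2/j}/2)$-cluster. Lemma \ref{lem:baire} with $s=\infty$ gives $\phi$ such that $\limsup|\widehat{\phi_*\nu}(k)|\ge1/4$.

(2) Take $t_j\ge2^j$ with $t_{j+1}\ge2t_j$, and $A_j=\lceil e^{t_j}\rceil$ for $j\ge2$. For the first assertion, require also that $\omega(e^{t_j/2})\le4^{-j}$, and put $\delta_j=2^{-j}t_j^{-p}$. For the second, put $\delta_j=2^{-j}\exp(-t_j^\vartheta)$. The required moments are finite, and so is $m=\E\log a_1$.

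For $1\le i\le t_j/(2jm)$, consider the events
\[\{a_1\cdots a_{i-1}\le e^{t_j/j},\ a_i\ge e^{t_j}\}.\]
They are disjoint. By Markov's inequality and independence, each has probability at least $\delta_j/2$. For large $j$, \eqref{eq:cluster} therefore gives a cluster with
\[w_j=\frac{t_j\delta_j}{8jm},\qquad\rho_j=2e^{-t_j},\qquad\Delta_j=\frac12e^{-2t_j/j}.\]
Since $\log w_j=o(t_j)$, Lemma \ref{lem:baire} applies with $s=\infty$. It gives $\phi$ such that, for infinitely many $j$, we have $|\widehat{\phi_*\nu}(k)|>w_j/2$ for some $k$ with $t_j/2\le\log k\le t_j$. For large $j$, in the first case,
\[w_j/2\ge4^{-j}(\log k)^{1-p}\ge\omega(k)(\log k)^{1-p}.\]
In the second case $w_j/2\ge\delta_j\ge\exp(-2(\log k)^\vartheta)$, because $j=o(t_j^\vartheta)$ and $2^\vartheta<2$.

(3) Proceed as in (1), with $n_j=\lfloor\log\log A_j/(2\log j)\rfloor$. Condition \eqref{eq:choice} can be met because $\psi(t)=o(\log t)$. Let $F_j\subset\T$ be the set of possible values of $Z_i$ when $i\le n_j$ and $a_1,\dots,a_{i-1}\in\{A_0,\dots,A_{j-1}\}$. Then
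\[\#F_j\le j^{n_j}\le\sqrt{\log A_j},\]
and \eqref{eq:cf} gives $\nu\{x\mid d(x,F_j)\le2/A_j\}\ge1/2$.

Apply Dirichlet's theorem on simultaneous approximation to the points $jx$ with $x\in F_j$. It provides an integer $q$ with $j\le q\le j\,100^{\#F_j}$ such that $d(qx,0)\le\pi/100$ for all $x\in F_j$. As $q=o(A_j)$, for large $j$ we have $\nu\{x\mid d(qx,0)\le1/20\}\ge1/2$. By Lemma \ref{lem:fejer}, $|\widehat\nu(k)|>1/4$ for some $k\ge j$. So $\nu$ is not Rajchman.
\end{proof}

\end{document}
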